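\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HF}{\mathbf{H}_F}
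\newcommand{\bT}{\mathbf{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}

\title[The formal affine Hecke algebra: a short proof]
{A short proof of the convolution construction of the formal affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhong proved that the formal affine Hecke algebra of a formal group law is the convolution algebra of the Steinberg variety in the corresponding equivariant oriented cohomology theory. We give a short proof. Two opposite cotangent fibers of the flag variety, viewed in the dual of the Lie algebra, meet only at the origin. This defines a linear form on the convolution algebra whose Gram matrix on products of the simple generators is unitriangular, and the isomorphism follows by counting generators. The hypothesis on the torsion index is not needed for the isomorphism.
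\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Lusztig's construction in \cite{Lus85}, Kazhdan--Lusztig and Ginzburg realized the affine Hecke algebra as the equivariant $K$-theory of the Steinberg variety; see \cite{KL} and \cite{CG}. Hoffnung, Malag\'on-L\'opez, Savage, and Zainoulline attached a Hecke-type algebra to an arbitrary formal group law in \cite{HMSZ}. Zhao and Zhong showed in \cite{ZZ} that a variant $\HF$ of this algebra has a similar realization, with $K$-theory replaced by an oriented cohomology theory. The purpose of this paper is to give a simpler proof of their theorem.

Let $G$ be a semi-simple simply connected group over an algebraically closed field $k$, with Weyl group $W$ and flag variety $\calB$, and put $H=G\times\Gm$. Let $\tN=T^*\calB\to\calN$ be the Springer resolution, with fibers $\calB_x$. The Steinberg variety $Z=\tN\times_\calN\tN$ has a smooth irreducible component $Z_\al$ for each simple root $\al$. The algebra $\HF$ is generated by a power series ring $S$ and one element $J^F_\al$ for each simple root. As in \cite{ZZ}, we assume throughout that the classes of the roots are not zero divisors in $S$ (Assumption~\ref{ass:reg}).

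\begin{thm}[cf. {\cite[Theorem 1]{ZZ}}]\label{thm:intro}
Let $A$ be an equivariant oriented cohomology theory with formal group law $(R,F)$.
\begin{enumerate}
\item There is a homomorphism of $R$-algebras $\Psi_A:\HF\to\End_R(A_H(\tN))$. It is injective under Assumption~\ref{ass:torsion}.
\item For each simple root $\al$, the operator $\Psi_A(J^F_\al)$ is the convolution with a class $J^A_\al\in A_H(Z_\al)$.
\item If $A$ comes from algebraic cobordism (Assumption~\ref{ass:cob}), there is an isomorphism of $R$-algebras $\HF\cong A_H(Z)$ which sends $J^F_\al$ to $J^A_\al$ and identifies $\Psi_A$ with the convolution action.
\item For $A$ as in (3), the algebra $\HF$ acts naturally on $A(\calB_x)$ for every $x\in\calN$.
\end{enumerate}
\end{thm}

Assumption~\ref{ass:torsion} is the condition on the torsion index under which the whole theorem is stated in \cite{ZZ}. Here it enters only in the last sentence of (1).

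The substance of the theorem is (3). The proof in \cite{ZZ} follows \cite[\S7.6]{CG}. One first shows that both algebras act faithfully on $S$. For $\HF$, this and the existence of a basis are deduced from a structure theorem. One then filters both algebras by the Bruhat order and checks that the filtrations are compatible. Finally, one computes an iterated convolution on each stratum of $Z$ by a transversality argument. The recent treatments of $K$-theory and Borel--Moore homology by Antor \cite{An} and Cri\c{s}an \cite{Cr} are also built on the Bruhat filtration, with a basis element attached to each stratum.

We replace these steps by one observation. The cotangent fibers at two opposite points of $\calB$ have zero intersection in the dual of the Lie algebra. Consequently, the matrix coefficient of a convolution operator between these two fibers is divisible by an Euler class, and the quotient is a linear form
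\[
\tau:A_H(Z)\to S.
\]
The push-forward formula for $\PP^1$, which is needed for (2) in any case, shows that $\tau$ takes the value $1$ on a product of classes $[Z_\al]$ along a reduced word of the longest element. It vanishes on all other products of at most that length. Hence the form $\tau(z*z')$ has a unitriangular Gram matrix of size $|W|$. The Bruhat decomposition is used only to bound the number of generators of the $S$-module $A_H(Z)$ by $|W|$. These two facts force the products along reduced words to be a basis. We use no filtration on either algebra, no convolution of strata, no fixed point localization theorem, and no prior knowledge of freeness or faithfulness.

Several of the ingredients are known. Triangular matrices obtained by completing a word to the longest element go back to Demazure \cite{Dem}. One is used in \cite[Lemma 4.2]{ZZ}, where the torsion index and the parameter have to be inverted. The pairing of the twisted group algebra with restrictions to fixed points is due to Kostant and Kumar \cite{KK}. The support argument defining $\tau$ is of the kind used by Maulik and Okounkov \cite{MO} for the duality of opposite stable envelopes, and a $K$-theoretic computation close to our Gram matrix proves that duality in \cite[Theorem 5.7]{SZZ}. The bound on the number of generators is the easy half of the cellular fibration lemma \cite[\S5.5]{CG}. The new point is to combine such a duality with this bound in order to determine the convolution algebra.

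Sections~\ref{sec:alg} and~\ref{sec:coh} contain the definitions. The theorem is proved in Section~\ref{sec:main}, except for the injectivity in (1), which is proved independently in Section~\ref{sec:faithful}.

\section{The formal affine Hecke algebra}\label{sec:alg}

In this section we recall the algebra $\HF$ and record the leading terms of products of its generators.

\subsection{Formal group algebra}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and let $\fb\subset\fg$ be the Lie algebras of $B\subset G$. Let $\La$ be the character lattice of $T$. The positive roots $\Sigma^+$ are the weights of $\fg/\fb$, and $\Phi$ is the set of simple roots. We write $e$ for the identity of $W$, $w_0$ for the longest element, and $N=\ell(w_0)$. Put $\bT=T\times\Gm$. Its character lattice is $\La\oplus\mathbb{Z}\ga$, and $W$ fixes $\ga$.

Let $S$ be the formal group algebra of this lattice \cite[\S2]{CPZ}. It contains elements $x_\la$ with $x_0=0$ and $x_{\la+\mu}=F(x_\la,x_\mu)$, and it is the power series ring over $R$ in the $x_\la$ for $\la$ in any basis of the lattice. The group $W$ acts by $w(x_\la)=x_{w\la}$. We call an element \emph{regular} if it is not a zero divisor. We need two elementary facts.

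First, the series $x-_Fy$ vanishes for $x=y$ and has linear term $x-y$. So there is an invertible series $u(x,y)$ such that
\begin{equation}\label{eq:unit}
x_\la-x_\mu=u(x_\la,x_\mu)\,x_{\la-\mu}.
\end{equation}
Second, if $\mu$ is primitive and the integer $d$ is regular in $R$, then $x_{d\mu}$ is regular, because its lowest term is $d$ times a variable. In particular, $x_{\la-\ga}$ is regular for every $\la\in\La$.

\begin{assumption}\label{ass:reg}
For every root $\be$, the element $x_\be$ is regular in $S$.
\end{assumption}

\begin{assumption}[{\cite[Assumption 3.6]{ZZ}}]\label{ass:torsion}
The torsion index of $G$ is regular in $R$. If $G$ has a factor of type $C_l$, $l\ge1$, then $2$ is invertible in $R$.
\end{assumption}

The second assumption implies the first. Indeed, all roots are primitive in $\La$ except the long roots in type $C_l$, which are twice a primitive weight. Only Assumption~\ref{ass:reg} is in force before Section~\ref{sec:faithful}.

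\subsection{The algebra and its generators}
Let $Q\supset S$ be obtained by inverting $x_\be$ for all roots $\be$. Let $Q_W=\bigoplus_{w\in W}Q\de_w$ be the twisted group algebra, with $\de_v\de_w=\de_{vw}$ and $\de_wf=w(f)\de_w$. It acts on $Q$ by $(a\de_w)\cdot f=a\,w(f)$. For $\al\in\Phi$, put
\[
J^F_\al=(x_{-\al}-x_\ga)\Big(\frac1{x_\al}+\frac1{x_{-\al}}\de_{s_\al}\Big),\qquad
E_\al=x_{-\al-\ga}\Big(\frac1{x_\al}+\frac1{x_{-\al}}\de_{s_\al}\Big).
\]
By \eqref{eq:unit}, we have $J^F_\al=u_\al E_\al$ for the unit $u_\al=u(x_{-\al},x_\ga)$ of $S$.

\begin{definition}
The \emph{formal affine Hecke algebra} $\HF$ is the subalgebra of $Q_W$ generated by $S$ and the $J^F_\al$, $\al\in\Phi$. Equivalently, it is generated by $S$ and the $E_\al$.
\end{definition}

\begin{remark}
The $J^F_\al$ are the generators in which \cite[Theorem 1]{ZZ} is stated. The algebra is first defined there by the operators $T_\be=\frac{x_\ga}{x_\be}+\frac{x_\be-x_\ga}{x_\be}\de_{s_\be}$, with $\be$ in a base of the root system. Since $J^F_\al-T_{-\al}\in S$, the generators $J^F_\al$ correspond to the base $-\Phi$. Conjugation by $\de_{w_0}$ passes to the base $\Phi$.
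\end{remark}

For a word $I=(\al_1,\dots,\al_l)$ in the simple roots, put $|I|=l$ and $E_I=E_{\al_1}\cdots E_{\al_l}$. Fix a reduced word $I_w$ for each $w\in W$.

\begin{lemma}\label{lem:lead}
If $I$ is not reduced, then $E_I$ involves only $\de_v$ with $\ell(v)<|I|$. If $I$ is a reduced word of $w$, then modulo such terms
\[
E_I\equiv\prod_{\be\in\Sigma^+\cap\, w(-\Sigma^+)}\frac{x_{-\be-\ga}}{x_{-\be}}\ \de_w .
\]
In particular, the $E_{I_w}$ are linearly independent over $S$.
\end{lemma}

\begin{proof}
Expand the product. A term of length $|I|$ can arise only by choosing $\de_{s_{\al_j}}$ in every factor. The coefficient of this term is $\prod_jx_{-\be_j-\ga}/x_{-\be_j}$, where $\be_j=s_{\al_1}\cdots s_{\al_{j-1}}(\al_j)$. For a reduced word of $w$, the $\be_j$ enumerate $\Sigma^+\cap w(-\Sigma^+)$. These leading coefficients are regular, which gives the last assertion.
\end{proof}

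\section{Convolution in equivariant oriented cohomology theories}\label{sec:coh}

In this section we set up the geometry and list the formal properties that will be used.

\subsection{Equivariant oriented cohomology theories}
Our setting is that of \cite[\S6.1]{ZZ} and \cite[\S2]{CZZ}. For a linear algebraic group $K$, the functor $A_K$ assigns a commutative ring to each smooth quasi-projective $K$-variety. There are pull-backs, projective push-forwards, Chern classes, and restrictions to subgroups. They satisfy the projection formula and base change in transversal squares. We also use the following properties.
\begin{itemize}
\item[(L)] For a smooth closed $K$-subvariety $Y\subset X$, the sequence $A_K(Y)\to A_K(X)\to A_K(X\setminus Y)\to0$ is exact.
\item[(H)] Pull-back to an equivariant torsor under a vector bundle is an isomorphism.
\item[(I)] Restriction to the base point is an isomorphism $A_K(K/K')\cong A_{K'}(\pt)$.
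\item[(S)] For a closed embedding $i$ of smooth varieties, $i^*i_*(1)$ is the top Chern class of the normal bundle.
\end{itemize}
Homotopy invariance is taken in the extended form (H), as it is in \cite[Proposition 7.1]{ZZ}. Also as in \cite{ZZ}, the theory is Chern-complete over the point. Thus $A_\bT(\pt)=S$, and $x_\la$ is the first Chern class of the character $\la$ \cite[Theorem 3.3]{CZZ}.

\subsection{The Springer resolution}\label{subsec:springer}
For $b\in\calB=G/B$, view $\fn_b=T^*_b\calB$ as a subspace of $\fg^*$. Then $\tN=\{(b,x):x\in\fn_b\}$, and the projection $\pi:\tN\to\fg^*$ is projective with image $\calN$. In characteristic zero, the Killing form identifies $\calN$ with the nilpotent cone. We let $\Gm$ act on $\fg^*$ with weight $-\ga$. We have
\[
Z=\tN\times_{\fg^*}\tN=\{(b,b',x):x\in\fn_b\cap\fn_{b'}\},
\]
with projections $p_1,p_2:Z\to\tN$.

We denote the $\bT$-fixed point $wB$ of $\calB\subset\tN$ by $w$. The tangent weights of $\calB$ at $w$ are the $w\be$, and the weights of $\fn_w$ are the $-w\be-\ga$, for $\be\in\Sigma^+$. The spaces $\fn_e$ and $\fn_{w_0}$ have no weight in common, so
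\begin{equation}\label{eq:opposite}
\fn_e\cap\fn_{w_0}=0 .
\end{equation}

Let $\calY_w\subset\calB\times\calB$ be the $G$-orbit of $(e,w)$. For a simple reflection $s$, the first projection $\calY_s\to\calB$ is the complement of a section in a $\PP^1$-bundle, hence a torsor under a line bundle. If $\ell(ws)>\ell(w)$, then $\calY_{ws}\cong\calY_w\times_\calB\calY_s$. So (H) shows that the first projection induces an isomorphism
\begin{equation}\label{eq:cell}
A_H(\calB)\cong A_H(\calY_w)\qquad\text{for all }w\in W.
\end{equation}

For $m\in A_\bT(\tN)$, let $m(w)\in S$ be its restriction to the point $w$. Since $\calY_{w_0}=H/\bT$, properties (H) and (I) together with \eqref{eq:cell} show that $f\mapsto f(e)$ is an isomorphism $A_H(\tN)\cong S$. We treat it as an identification. Then $x_\la$ is the first Chern class of the line bundle $\calL_\la$ whose fiber at $w$ has weight $w\la$. It follows that
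\begin{equation}\label{eq:fw}
f(w)=w(f)\qquad\text{for }f\in S.
\end{equation}
Indeed, both sides are $R$-algebra endomorphisms of $S$ sending $x_\la$ to $x_{w\la}$. They preserve the powers of the augmentation ideal, and so they agree.

Define a pairing $Q_W\times A_\bT(\tN)\to Q$ by
\[
\Big\langle\sum_wa_w\de_w,\ m\Big\rangle=\sum_wa_w\,m(w).
\]
By \eqref{eq:fw}, we have $\pair hf=h\cdot f$ for $f\in S=A_H(\tN)$. Let $\iota_w:\fn_w\to\tN$ be the inclusion of the cotangent fiber, and put $m_w=\iota_{w*}(1)$. This class vanishes at the fixed points other than $w$, so (S) gives
\begin{equation}\label{eq:coeff}
\Big\langle\sum_va_v\de_v,\ m_w\Big\rangle=a_w\prod_{\be\in\Sigma^+}x_{w\be}.
\end{equation}

Finally, let $P_\al\supset B$ be the minimal parabolic subgroup of $\al\in\Phi$. The component $Z_\al\subset Z$ consists of the triples $(b,b',x)$ such that $b$ and $b'$ have the same image $y\in G/P_\al$ and $x\in T_y^*(G/P_\al)$. It is smooth, and $p_1:Z_\al\to\tN$ is projective. A class $\eta\in A_H(Z_\al)$ acts on $A_H(\tN)$ and on $A_\bT(\tN)$ by the convolution
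\begin{equation}\label{eq:smoothconv}
\eta*m=p_{1*}(\eta\cdot p_2^*m).
\end{equation}
We write $z_\al$ for the fundamental class $1\in A_H(Z_\al)$.

\subsection{The convolution algebra and its modules}\label{subsec:conv}
To apply $A$ to singular schemes, one makes the following assumption. Here $\Omega$ is algebraic cobordism and $\Laz$ is the Lazard ring.

\begin{assumption}[{\cite[Assumption 6.5]{ZZ}}]\label{ass:cob}
The field $k$ has characteristic zero, and $A_K(X)=\Omega_K(X)\hat\otimes_\Laz R$.
\end{assumption}

The same formula, with the completed tensor product, defines $A_K(X)$ for singular $X$. Let us spell it out. Choose Totaro's approximations $U_n$ to the universal $H$-bundle, as in \cite[\S3]{HM}. For a closed subgroup $K\subset H$, the group $\Omega_K(X)$ is the limit of the surjective system $\Omega_*(X\times^KU_n)$, and it is filtered by the kernels of the projections. Thus
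\[
A_K(X)=\varprojlim_nA_K^{(n)}(X),\qquad A^{(n)}_K(X)=\Omega_*(X\times^KU_n)\otimes_\Laz R .
\]
We call $A^{(n)}$ the theory \emph{at level $n$}. All operations are defined level by level. At each level, (L) and (H) hold for singular schemes as well, by \cite[Theorems 3.2.7 and 3.6.3]{LM} and the right exactness of the tensor product. In particular, \eqref{eq:cell} holds at each level, and we obtain commutative rings
\[
S_n=A_H^{(n)}(\tN)=A_\bT^{(n)}(\pt),\qquad S=\varprojlim_nS_n .
\]
There are refined pull-backs $i^!$ along regular embeddings. They commute with projective push-forwards, smooth pull-backs, exterior products, and one another \cite[\S6.6]{LM}.

Let $X\to\fg^*$ be a morphism of $K$-schemes and put $\tX=\tN\times_{\fg^*}X$. Let $\Delta$ be the diagonal of $\tN$, and let
\[
q:Z\times_{\tN}\tX=\tN\times_{\fg^*}\tN\times_{\fg^*}X\longrightarrow\tX
\]
be the projective map that forgets the middle factor. The convolution of $z\in A_H(Z)$ and $m\in A_K(\tX)$ is
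\[
z*m=q_*\Delta^!(z\times m)\in A_K(\tX).
\]
For $X=\tN$ and $K=H$, this is the product of $A_H(Z)$. The compatibilities above give the usual formal properties (compare \cite[\S2.7]{CG}), at each level and in the limit.
\begin{itemize}
\item[(C1)] We have $(z*z')*m=z*(z'*m)$. Both sides are obtained from $z\times z'\times m$ by pulling back along the two diagonals and then forgetting the two middle factors.
\item[(C2)] For a closed embedding $X\subset X'$, convolution commutes with the push-forward $A_K(\tX)\to A_K(\tX')$.
\item[(C3)] For $f\in S$, convolution with $\Delta_*f$ is multiplication by $f$ through the projection $\tX\to\tN$. For $X=\fg^*$, convolution with the image of $\eta\in A_H(Z_\al)$ is given by \eqref{eq:smoothconv}.
\end{itemize}
We regard $A_H(Z)$ as a left $S$-module by means of $\Delta_*$, and we keep the names $z_\al$, $\eta$ for the images of these classes in $A_H(Z)$. For a word $I=(\al_1,\dots,\al_l)$, put $z_I=z_{\al_1}*\cdots*z_{\al_l}$.

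\section{Convolution construction of the formal affine Hecke algebra}\label{sec:main}

In this section we prove Theorem~\ref{thm:intro}, apart from the injectivity in (1).

\subsection{The simple generators}
Here $A$ is an arbitrary equivariant oriented cohomology theory. We start with the push-forward formula for the projective line; see also \cite[\S4]{CZZ}.

\begin{lemma}\label{lem:P1}
Let $\bT$ act on $C=\PP^1$ with tangent weights $\be$ at $0$ and $-\be$ at $\infty$. The push-forward of $m\in A_\bT(C)$ to the point satisfies
\[
x_\be x_{-\be}\int_Cm=x_{-\be}\,m(0)+x_\be\,m(\infty).
\]
\end{lemma}

\begin{proof}
Let $i_0$ and $i_\infty$ be the inclusions of the fixed points. The class $x_\be m-i_{0*}m(0)$ vanishes at $0$ by (S), hence on $C\setminus\{\infty\}$ by (H). By (L), it equals $i_{\infty*}c$ for some $c\in S$. Restriction to $\infty$ gives $x_\be m(\infty)=x_{-\be}c$, and push-forward gives $x_\be\int_Cm=m(0)+c$. Now eliminate $c$.
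\end{proof}

\begin{prop}\label{prop:simple}
For $h\in Q_W$, $m\in A_\bT(\tN)$, $f\in A_H(\tN)$ and $\al\in\Phi$, we have
\[
\pair h{fm}=\pair{hf}m,\qquad\pair h{z_\al*m}=\pair{hE_\al}m .
\]
\end{prop}

\begin{proof}
We may assume $h=\de_w$. The first identity then follows from \eqref{eq:fw}.

For the second, let $C=wP_\al/B$. This line has fixed points $w$ and $ws_\al$, with tangent weights $w\al$ and $-w\al$. The preimage of the fiber $\fn_w$ under $p_1:Z_\al\to\tN$ is $V\times C$. Here $V$ is the kernel of $\fn_w\to T^*_wC$, a hyperplane with normal weight $-w\al-\ga$. This fiber square is transversal, because $Z_\al$ and $\tN$ are both smooth over $\calB$. By (H), the restriction of $p_2^*m$ to $V\times C$ is the pull-back of $m|_C$. So base change gives $\iota_w^*(z_\al*m)=[V]\cdot\int_Cm$. Restricting to the origin and applying (S) and Lemma~\ref{lem:P1}, we get
\[
(z_\al*m)(w)=x_{-w\al-\ga}\Big(\frac{m(w)}{x_{w\al}}+\frac{m(ws_\al)}{x_{-w\al}}\Big)=\pair{\de_wE_\al}m .\qedhere
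\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro} (1) and (2), except injectivity]
Put $J^A_\al=p_1^*(u_\al)\in A_H(Z_\al)$. This is the class used in \cite[\S7.1]{ZZ}. For $f\in S$, the projection formula and Proposition~\ref{prop:simple} with $h=1$ give
\[
J^A_\al*f=u_\al\,(z_\al*f)=u_\al E_\al\cdot f=J^F_\al\cdot f .
\]
In particular, $J^F_\al$ preserves $S$. So the action of $\HF$ on $Q$ restricts to an action $\Psi_A$ on $S=A_H(\tN)$, and $\Psi_A(J^F_\al)$ is the convolution with $J^A_\al$.
\end{proof}

\subsection{A basis of the convolution algebra}
For the rest of this section we work under Assumption~\ref{ass:cob}.

\begin{theorem}\label{thm:basis}
The classes $z_{I_w}$, $w\in W$, form a basis of the left $S$-module $A_H(Z)$.
\end{theorem}

The proof rests on two lemmas. The first bounds the size of the module, and the second provides the linear form.

\begin{lemma}\label{lem:count}
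For each $n$, the $S_n$-module $A^{(n)}_H(Z)$ can be generated by $|W|$ elements.
\end{lemma}

\begin{proof}
Let $Z^\circ_w\subset Z$ be the preimage of $\calY_w$. It is a vector bundle over $\calY_w$ with fiber $\fn_e\cap\fn_w$. By (H) and \eqref{eq:cell}, the $S_n$-module $A_H^{(n)}(Z_w^\circ)$ has one generator. Adjoin the strata $Z^\circ_w$ one at a time, in order of increasing length, so that each partial union is closed. By (L), each step requires at most one more generator.
\end{proof}

\begin{lemma}\label{lem:trace}
There is an $S$-linear map $\tau:A_H(Z)\to S$, which is the limit of $S_n$-linear maps $\tau_n:A_H^{(n)}(Z)\to S_n$, such that for every word $I$ with $|I|\le N$,
\[
\tau(z_I)=\begin{cases}1&\text{if $I$ is a reduced word of $w_0$},\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Take $K=\bT$ and $X=\fn_{w_0}\subset\fg^*$ in \S\ref{subsec:conv}. Then $\tX=\pi^{-1}(\fn_{w_0})$ contains the cotangent fiber at $w_0$. Let $\xi\in A_\bT(\tX)$ be the class of this fiber, so that $\xi$ pushes forward to $m_{w_0}\in A_\bT(\tN)$. By \eqref{eq:opposite}, the preimage of $\tX$ under $\iota_e:\fn_e\to\tN$ is a single point, the origin. We can therefore define, at each level and in the limit,
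\[
\tau(z)=\iota_e^!(z*\xi)\in A_\bT(\pt).
\]
This map is linear by (C1) and (C3), since $\iota_e^!(f\cdot m)=f(e)\,\iota_e^!(m)$.

Let $o:\pt\to\fn_e$ be the origin. Push-forward commutes with convolution by (C2), and with refined pull-back, so $\iota_e^*(z*m_{w_0})=o_*\tau(z)$. Applying $o^*$ and (S), we obtain
\[
(z*m_{w_0})(e)=\tau(z)\prod_{\be\in\Sigma^+}x_{-\be-\ga}.
\]
For $z=z_I$, the left hand side equals $\pair{E_I}{m_{w_0}}$, by repeated use of Proposition~\ref{prop:simple}. By \eqref{eq:coeff}, this is the coefficient of $\de_{w_0}$ in $E_I$ multiplied by $\prod_{\be\in\Sigma^+}x_{-\be}$. Suppose $|I|\le N$. By Lemma~\ref{lem:lead}, the result is $\prod_{\be\in\Sigma^+}x_{-\be-\ga}$ if $I$ is a reduced word of $w_0$, and $0$ otherwise. It remains to cancel the factors $x_{-\be-\ga}$, which are regular in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Put $z'_w=z_{I_{w^{-1}w_0}}$. If $\ell(v)\le\ell(w)$, the concatenation of $I_v$ and $I_{w^{-1}w_0}$ has length at most $N$, and it is a reduced word of $w_0$ exactly when $v=w$. So by Lemma~\ref{lem:trace}, the matrix $\big(\tau(z_{I_v}*z'_w)\big)_{v,w\in W}$ is unitriangular when $W$ is ordered by length.

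Fix $n$, and consider the $S_n$-linear map
\[
\sigma:A^{(n)}_H(Z)\to S_n^{\oplus W},\qquad z\mapsto\big(\tau_n(z*z'_w)\big)_{w\in W}.
\]
It sends the $z_{I_v}$ to a basis, so it is surjective. Lemma~\ref{lem:count} provides a surjection $\rho:S_n^{\oplus W}\to A_H^{(n)}(Z)$. The composite $\sigma\rho$ is a surjective endomorphism of a free module of finite rank over a commutative ring, hence it is bijective. Therefore $\sigma$ is bijective, and the $z_{I_v}$ form a basis of $A^{(n)}_H(Z)$. This holds for every $n$, so they form a basis of the limit over $S=\varprojlim S_n$.
\end{proof}

\subsection{The isomorphism and the Springer fibers}

\begin{proof}[Proof of Theorem~\ref{thm:intro} (3) and (4)]
Say that $h\in Q_W$ \emph{represents} $z\in A_H(Z)$ if
\[
\pair g{z*m}=\pair{gh}m\qquad\text{for all }g\in Q_W\text{ and }m\in A_\bT(\tN).
\]
By \eqref{eq:coeff}, there is at most one such $h$. If $h$ and $h'$ represent $z$ and $z'$, then $h+h'$ represents $z+z'$, and $hh'$ represents $z*z'$ by (C1). By Proposition~\ref{prop:simple}, each $f\in S$ represents $\Delta_*f$, and $E_\al$ represents $z_\al$. These classes generate $A_H(Z)$ by Theorem~\ref{thm:basis}. So every class has a representative, and we obtain a surjective homomorphism of $R$-algebras
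\[
\Theta:A_H(Z)\to\HF .
\]
It is $S$-linear and sends the basis $\{z_{I_w}\}$ to the elements $E_{I_w}$, which are linearly independent by Lemma~\ref{lem:lead}. Hence $\Theta$ is an isomorphism. We have $\Theta(J^A_\al)=u_\al E_\al=J^F_\al$. Taking $g=1$ and $m=f\in A_H(\tN)$ gives $z*f=\Theta(z)\cdot f$, so $\Theta$ identifies the convolution action with $\Psi_A$. This proves (3).

For (4), take $X=\{x\}$ and $K=\{1\}$ in \S\ref{subsec:conv}. Then $\tX=\calB_x$, and by (C1) and (C3) convolution makes $A(\calB_x)$ a module over $A_H(Z)\cong\HF$. The same holds for $A_K(\calB_x)$, where $K$ is any closed subgroup of $H$ fixing $x$.
\end{proof}

\begin{remark}
There is a gap in the published proof of (L) for the limit theory $\Omega_K$; see \cite{KR}. This is why we count generators level by level. Our only other use of (L) is in Lemma~\ref{lem:P1}. That identity holds at each level by the same proof, and hence in the limit. So the results of this section apply to $\Omega_K\hat\otimes_\Laz R$ whether or not it satisfies (L).
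\end{remark}

\begin{remark}
The proof shows that the $E_{I_w}$ form a basis of $\HF$ over $S$. No presentation of $\HF$ was needed for this. In particular, we never had to compare two reduced words of the same element.
\end{remark}

\section{Faithfulness of the action}\label{sec:faithful}

In this section we prove the remaining assertion of Theorem~\ref{thm:intro}~(1). It implies that the isomorphism in (3) is determined by $\Psi_A$. The proof is Dedekind's argument for the independence of automorphisms.

We use two classical facts. An integer matrix of finite order that is congruent to $1$ modulo an integer $d\ge3$ is the identity \cite{Min}. The torsion index of a simply connected group is even unless all its factors have type $A$ or $C$ \cite{Dem}.

\begin{prop}
Under Assumption~\ref{ass:torsion}, no non-zero element of $Q_W$ annihilates $S$. In particular, $\Psi_A$ is injective.
\end{prop}

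\begin{proof}
We claim that for each $w\ne e$ there is $\la\in\La$ such that $x_{\la-w\la}$ is regular. Let $d$ be the largest integer dividing the endomorphism $1-w$ of $\La$. Then $d\le2$, and by the theory of elementary divisors some $\la-w\la$ is $d$ times a primitive weight. This proves the claim if $2$ is regular in $R$. If it is not, Assumption~\ref{ass:torsion} forces all factors of $G$ to have type $A$. Then $w$ moves some weight $\la$ of the standard representation of a factor, and $\la-w\la$ is a root. The claim follows from Assumption~\ref{ass:reg}.

Suppose that $h=\sum a_w\de_w\neq0$ annihilates $S$ and has as few terms as possible. Since $h\cdot1=0$, it has two non-zero coefficients $a_v$ and $a_{v'}$. By \eqref{eq:unit} and the claim for $v^{-1}v'$, we can choose $\la$ so that $x_{v'\la}-x_{v\la}$ is regular. Then
\[
hx_\la-x_{v\la}h=\sum_wa_w(x_{w\la}-x_{v\la})\de_w
\]
is non-zero, annihilates $S$, and has fewer terms. This is a contradiction.
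\end{proof}

\end{document}
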